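# The $L^2$-index of Dirac–Higgs operators with singularities along submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshino computed the $L^2$-index of $D_A+\Phi$ for monopoles with finitely many Dirac singularities on a complete 3-manifold. We treat complete spin manifolds of any odd dimension, with $A$ and $\Phi$ having first-order poles along a compact submanifold of any codimension. No field equation and no curvature bound is assumed. We give a necessary and sufficient condition for the operator to be Fredholm, and an index formula valid whenever it is Fredholm. For Dirac singularities in codimension three, the local term is an explicit characteristic number.

## 1. Introduction

### 1.1 Previous results

Without singularities, the index of $D_A+\Phi$ on a complete odd-dimensional manifold is given by the Callias theorem [Ca, An, Rå, Bu]. See [vdD] for operator-valued potentials.

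For monopoles with Dirac singularities, index formulas are known at isolated points in dimension three. The deformation operator was treated by Pauly [Pa], Moore–Royston–Van den Bleeken [MRV] and Foscolo [Fo]. The most general result I know on complete 3-manifolds is due to Yoshino [Y, Theorem 1.1]. He assumes:

- the Bogomolny equation, with Dirac singularities of weights $(k_{p,i})$;
- bounded scalar curvature, and $\Phi$ and $F_A$ bounded at infinity;
- $\nabla_A\Phi\to0$ at infinity, and $\Phi$ uniformly invertible outside a compact domain $Y$.

He proves that the maximal extensions of $D_A\pm\Phi$ are Fredholm and mutually adjoint, and that
$$\operatorname{ind}(D_A+\Phi)=-\int_{\partial Y}\operatorname{ch}(V_+)-\sum_p\sum_{k_{p,i}>0}k_{p,i}.\tag{1.1}$$
Here $V_+$ is the positive eigenbundle of $-i\Phi$.

There are related results in singular analysis. Isolated conical singularities are classical [BS]. On compact edge spaces, Albin and Gell-Redman [AG1] proved that the spin Dirac operator is essentially self-adjoint and Fredholm if the link operators have no spectrum in $(-\frac12,\frac12)$. Their index formulas [AG1, AG2] involve $\eta$- or $\mathcal J$-forms, and concern compact spaces without a Higgs pole. Nenciu, Nenciu and Obermeyer [NNO] found the threshold $\frac12$ for essential self-adjointness with a mass term blowing up at the boundary of a Euclidean domain.

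### 1.2 Setting

Let $(X,g)$ be a connected complete spin manifold of odd dimension $n\ge3$. Let $Z\subset X$ be a compact submanifold without boundary, whose components may have any dimensions less than $n$. Put $M=X\setminus Z$.

Let $V\to M$ be a Hermitian bundle with a smooth unitary connection $A$ and a smooth Hermitian endomorphism $\Psi=-i\Phi$. Set
$$P=D_A+i\Psi,\qquad P^\dagger=D_A-i\Psi .$$
We write $P_{\min}$ for the closure of $P$ from $C_c^\infty(M)$. The operator $P_{\max}=(P^\dagger_{\min})^*$ has domain $\{u\in L^2:Pu\in L^2\}$, and is the one studied in [Y].

Let $N$ be the normal bundle of $Z$, let $\pi:\Sigma\to Z$ be its unit sphere bundle, and let $r=\operatorname{dist}(\cdot,Z)$. For small $\rho$, the exponential map identifies $U_\rho=\{0<r<\rho\}$ with $(0,\rho)\times\Sigma$. We assume throughout:

**(H1)** There are a Hermitian bundle $E\to\Sigma$, a smooth unitary connection $A_0$ on $E$, a smooth Hermitian endomorphism $\psi$ of $E$, and a unitary identification of $V$ near $Z$ with the pullback of $E$, such that for some $\delta\in(0,1]$
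$$|A-A_0|+|\Psi-\psi/r|=O(r^{\delta-1}).$$

**(H2)** Outside a compact subset of $X$ we have $\Psi^2\pm i[D_A,\Psi]\ge c_0>0$ pointwise.

Fix a compact smooth domain $Y$, with $Z$ in its interior, such that $\Psi$ is invertible on $X\setminus\operatorname{int}Y$. If $X$ is closed we may take $Y=X$. Let $V_+\to\partial Y$ be the positive eigenbundle of $\Psi$.

Our sign conventions are those of [Y]. Clifford multiplication satisfies $c(v)^2=-|v|^2$ and $i^{(n+1)/2}c(\mathrm{vol})=-1$. Boundaries are oriented with the *inward* unit normal $\nu$ first. We orient $\Sigma$ in the same way, using $\nu=\partial_r$.

On such a hypersurface we use the Clifford multiplication $c(\nu)c(\cdot)$. The involution $\gamma=ic(\nu)$ is then minus the chirality operator. For the Dirac operator $D^\Sigma_W$ twisted by a bundle $W$, the Atiyah–Singer theorem therefore reads
$$\operatorname{tr}\big(\gamma|_{\ker D^\Sigma_W}\big)=-\int_\Sigma\hat A(\Sigma)\operatorname{ch}(W).\tag{1.2}$$

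The normal connection splits $T\Sigma$ into vertical and horizontal parts. Let $g_F$ be the round metric on the fibres. Let $D^\Sigma_a$ be the Dirac operator of $(\Sigma,\,g_F+a^{-2}g_Z)$ twisted by $(E,A_0)$, and let $D_F$ be the Dirac operator along the fibres, acting on the same bundle. Define
$$B=D_F+\gamma\psi .$$
This is a family of self-adjoint elliptic operators $B_z$ on the normal spheres. We say that **the gap holds at $z\in Z$** if
$$\operatorname{spec}(B_z)\cap(-\tfrac12,\tfrac12)=\emptyset .$$

Suppose the gap holds at every non-isolated point of $Z$. Then there is a locally constant function $\beta:Z\to[0,\frac12)$, vanishing on the positive-dimensional components, such that
$$|B_z\pm\beta|\ge\tfrac12-\beta\qquad\text{for all }z\in Z.\tag{1.3}$$
Indeed, take $\beta=0$ wherever the gap holds, and $\beta$ close enough to $\frac12$ at the remaining isolated points.

Finally, $\operatorname{sf}(H_0,H_1)$ denotes the spectral flow [APS] along the straight line between two invertible self-adjoint operators. It is the net number of eigenvalues crossing zero upwards.

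### 1.3 Results

**Theorem A.** *Assume (H1) and (H2).*

1. *If the gap fails at some non-isolated point of $Z$, then $P$ and $P^\dagger$ both have infinite-dimensional $L^2$-kernel. Neither $P_{\min}$ nor $P_{\max}$ is Fredholm.*

2. *Otherwise $P_{\min}$ and $P_{\max}$ are Fredholm, and for all small $\varepsilon>0$*
$$\operatorname{ind}P_{\max}=-\int_{\partial Y}\hat A(\partial Y)\operatorname{ch}(V_+)+\operatorname{sf}\big(D^\Sigma_\varepsilon-\gamma,\ D^\Sigma_\varepsilon+\gamma\psi+\beta\big).\tag{1.4}$$
*The dimension of $\operatorname{dom}P_{\max}/\operatorname{dom}P_{\min}$ is the total multiplicity of the eigenvalues of $B$ in $(-\frac12,\frac12)$ at the isolated points.*

*In particular, $P_{\max}$ and $P^\dagger_{\max}$ are mutually adjoint if and only if the gap holds at every point of $Z$.*

When the gap holds everywhere we simply write $\operatorname{ind}P$.

**Theorem B.** *Suppose the gap holds everywhere. Suppose $E=E'\oplus E''$ is an orthogonal splitting, preserved by $\psi$ and parallel along the fibres, such that:*

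- *on $E'$, we have $\psi^2\pm\gamma[D_F,\psi]>0$ pointwise;*
- *on $E''$, $\psi$ is parallel along the fibres and $D_F$ is invertible on each fibre.*

*Let $E_+$ be the positive eigenbundle of $\psi|_{E'}$. Then*
$$\operatorname{ind}P=-\int_{\partial Y}\hat A(\partial Y)\operatorname{ch}(V_+)-\int_\Sigma\hat A(\Sigma)\operatorname{ch}(E_+).$$

For example, such a splitting exists if $\psi$ is fibrewise parallel and has constant rank: take $E''=\ker\psi$.

**Corollary C (Dirac singularities in every odd dimension).** *Let $Z$ have codimension three, with $N$ and $Z$ oriented compatibly with $X$. Suppose that $E=\bigoplus_kE_k$, where the curvature of $A_0$ along the fibres equals $-\frac{ik}2\mathrm{vol}_{S^2}$ on $E_k$. Suppose also that $\psi$ is parallel along the fibres.*

*Then the gap holds everywhere if and only if $|\psi|\ge\frac12$ on each $E_k$ with $k\ne0$. In that case*
$$\operatorname{ind}P=-\int_{\partial Y}\hat A(\partial Y)\operatorname{ch}(V_+)-\sum_{k\neq0}\int_Z\hat A(Z)\,w_k\,\frac{\sinh kx}{\sinh x},\qquad x^2=\tfrac14p_1(N).\tag{1.5}$$
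*Here $w_k\in H^*(Z;\mathbb Q)$ is defined by $\pi^*w_k=e^{-kx}\operatorname{ch}(E_k^+)$, where $E_k^+$ is the positive eigenbundle of $\psi|_{E_k}$ and $2x$ is the Euler class of the vertical tangent bundle. The quotient in (1.5) is a power series in $x^2$:*
$$\frac{\sinh kx}{\sinh x}=k+\frac{k^3-k}{24}\,p_1(N)+\cdots .$$

A Dirac singularity is the case $\psi=k/2$ on $E_k$. The gap then always holds, and only the terms with $k>0$ contribute. The weights $k=\pm1$ lie exactly on the threshold, so the borderline case of Theorem A is essential.

**Corollary D (dimension three, residues independent of the charges).** *Let $n=3$ and let $Z$ be finite. At each $p\in Z$, let $E=\bigoplus_i\mathcal O(k_{p,i})$ with its constant-curvature connection, and let $\psi=\operatorname{diag}(\mu_{p,i})$ with arbitrary real $\mu_{p,i}$. Then $P_{\max}$ is Fredholm, and*
$$\operatorname{ind}P_{\max}=-\int_{\partial Y}\operatorname{ch}(V_+)-\sum_{k_{p,i}>0,\ \mu_{p,i}\ge1/2}k_{p,i}\ -\sum_{k_{p,i}<0,\ \mu_{p,i}>-1/2}k_{p,i}.$$

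Yoshino's theorem is the special case $\mu_{p,i}=k_{p,i}/2$. Indeed, by [Y, Corollary 2.9], near a Dirac singularity a monopole differs from a sum of flat Dirac monopoles by $O(1)$ in a suitable gauge. This is (H1) with $\delta=1$. His assumptions at infinity imply (H2).

To my knowledge, the exact Fredholm criterion and the index formulas for Higgs poles along positive-dimensional $Z$ are new. In Yoshino's own setting, the results remove the Bogomolny equation, the relation between residues and charges, and the bounds on the scalar curvature, $F_A$ and $\Phi$.

## 2. Normal form near $Z$

We identify the spinor bundles of different metrics as in [BG]. We identify their $L^2$-spaces by multiplying by the square root of the ratio of the volume densities.

**Lemma 1.** *We have $D_a^\Sigma=D_F+aT+a^2\Omega$, where $T$ is a symmetric first-order operator and $\Omega$ is a Hermitian endomorphism. Both vanish over isolated points of $Z$. The operator $R=BT+TB$ has order at most one and differentiates only along the fibres.*

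*Proof.* This computation is due to Bismut and Cheeger [BC]. Let $e_j$ be a vertical orthonormal frame, and let $f_\alpha$ be the horizontal lift of an orthonormal frame of $Z$. Then $(e_j,af_\alpha)$ is orthonormal for $g_F+a^{-2}g_Z$.

The brackets $[e_j,e_l]$ and $[e_j,f_\alpha]$ are vertical. Hence each structure function of this frame is homogeneous in $a$ of degree $0$, $1$ or $2$, and those of degree $0$ are the structure functions of the fibre. The Koszul formula gives the expansion. Its coefficients are symmetric because the volume forms for different $a$ are proportional.

In the associated spinor frame, $T=\sum c_\alpha f_\alpha+T_0$. Here the $c_\alpha$ are constant Clifford matrices and $T_0$ has order zero. Each $c_\alpha$ anticommutes with $D_F$ and with $\gamma\psi$. Thus
$$R=\sum c_\alpha[f_\alpha,B]+BT_0+T_0B,$$
which is vertical and of order at most one. ∎

The elliptic estimate on the fibres is uniform over the compact base, so
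$$\|Rv\|_{L^2(\Sigma)}\le C\big(\|Bv\|_{L^2(\Sigma)}+\|v\|_{L^2(\Sigma)}\big).\tag{2.1}$$

Let $b$ be locally constant on $Z$ and zero on the positive-dimensional components. Suppose $G=B+b$ is invertible on every fibre. Since $bT=0$,
$$GT+TG=R,\qquad|\langle Rv,v\rangle_{L^2(\Sigma)}|\le C\|Gv\|^2_{L^2(\Sigma)}.\tag{2.2}$$
Hence $\|(G+\varepsilon T)v\|^2\ge(1-C\varepsilon)\|Gv\|^2$. It follows that
$$D_\varepsilon^\Sigma+\gamma\psi+b\ \text{ is invertible for all small }\varepsilon>0,\tag{2.3}$$
uniformly over compact families of such data. Also $(D^\Sigma_\varepsilon-\gamma)^2=(D^\Sigma_\varepsilon)^2+1$. So the spectral flow in (1.4) is defined, and is independent of small $\varepsilon$.

The metric $g_0=dr^2+r^2g_F+g_Z$ is the connection metric on the total space of $N$. It is smooth across $Z$ and agrees with $g$ along $Z$. From now on we identify $L^2(U_\rho)$ with $L^2((0,\rho),dr;L^2(\Sigma))$. The hypersurface formula for Dirac operators [BGM, §3] gives
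$$D_{g_0,A_0}=c(\nu)\big(\partial_r-r^{-1}D_r^\Sigma\big).$$
The mean curvature term has been absorbed by the change of density. Define
$$P_0=c(\nu)\big(\partial_r-B/r-T\big),\qquad[u]=|\nabla^{g_0,A_0}u|+|u|/r .$$

The metrics $g$ and $g_0$ differ by $O(r)$, and their spin connections differ by $O(1)$. Also $i\psi=-c(\nu)\gamma\psi$. Thus (H1) gives the pointwise bound
$$|(P-P_0)u|+|(P^\dagger-P_0^\dagger)u|\le Cr^\delta[u].\tag{2.4}$$
The formal adjoint $P_0^\dagger$ is obtained from $P_0$ by replacing $B$ with $D_F-\gamma\psi=-\gamma B\gamma$. In particular, the gap condition and (1.3) are unchanged under $\Psi\mapsto-\Psi$.

The curvature of $A_0$ is $O(r^{-2})$. The Lichnerowicz formula, applied to $r^au$, therefore gives for every real $a$
$$\|r^a[u]\|\le C_a\big(\|r^aP_0u\|+\|r^{a-1}u\|\big),\qquad u\in C_c^\infty(U_\rho).\tag{2.5}$$
The constant is independent of small $\rho$.

## 3. Estimates

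Call an operator $L$ on $M$ **coercive** if there are a compact set $K\subset M$ and a constant $c_1>0$ such that $\|Lu\|\ge c_1\|u\|$ and $\|L^\dagger u\|\ge c_1\|u\|$ for all $u\in C_c^\infty(M\setminus K)$. A cutoff then gives a compact set $K'\subset M$ with
$$\|u\|\le C\big(\|Lu\|+\|u\|_{L^2(K')}\big),\qquad u\in C_c^\infty(M).\tag{3.1}$$
For first-order elliptic $L$, interior estimates and Rellich's lemma show that $L_{\min}$ has finite-dimensional kernel and closed range.

### 3.1 The minimal domain

This subsection uses no gap assumption.

**Lemma 2.** *There is $\rho>0$ such that $\|r^a[u]\|\le C_a\|Pu\|$ for all $a>0$ and all $u\in C_c^\infty(U_\rho)$. The same holds for $P^\dagger$.*

*Proof.* Write $u=r^{1/2}y$ and $J=\|(\partial_r-B/r)u\|$. Then
$$(\partial_r-B/r)u=r^{1/2}\partial_ry-r^{-1/2}(B-\tfrac12)y .$$
The cross term in the squared norm is a total $r$-derivative, so
$$J^2=\|r^{1/2}\partial_ry\|^2+\|(B-\tfrac12)u/r\|^2 .$$
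Integration by parts gives $\int r^{2a-1}|y|^2=-a^{-1}\operatorname{Re}\int r^{2a}\langle y,\partial_ry\rangle$. Therefore $\|r^{a-1}u\|\le a^{-1}\rho^a\|r^{1/2}\partial_ry\|$, and
$$\|r^{a-1}u\|+\|r^{a-1}Bu\|\le C_a\rho^aJ.\tag{3.2}$$

Since $T$ is symmetric and independent of $r$,
$$\|P_0u\|^2=J^2+\|Tu\|^2+\langle Ru,u/r\rangle .$$
By (2.1), and (3.2) with $a=\frac12$, the last term has absolute value at most $C\rho J^2$. So $J\le2\|P_0u\|$ for small $\rho$. Now (2.5) and (3.2) give
$$\|r^a[u]\|\le C_a\rho^a\|P_0u\|.$$
Taking $a=\delta$ and using (2.4), we obtain $\|(P-P_0)u\|\le\frac12\|P_0u\|$ for small $\rho$. The lemma follows. ∎

For compactly supported $u$ we have $\|Pu\|^2=\|D_Au\|^2+\langle(\Psi^2+i[D_A,\Psi])u,u\rangle$, and similarly for $P^\dagger$. So (H2) and Lemma 2 show that $P$ is coercive. Consequently
$$P_{\min}\text{ and }P^\dagger_{\min}\text{ have finite-dimensional kernel and closed range.}\tag{3.3}$$
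Cutting off and passing to the closure, we also get
$$\|r^a[u]\|_{L^2(U_{\rho/2})}\le C_a\big(\|u\|+\|P^\dagger u\|\big),\qquad a>0,\quad u\in\operatorname{dom}P^\dagger_{\min}.\tag{3.4}$$

### 3.2 A sharp weighted estimate

Assume now that the gap holds at the non-isolated points. Fix $\beta$ as in (1.3), and put $s=\frac12-\beta>0$.

Choose a smooth function $\varrho>0$ on $M$ that equals $r$ near $Z$ and equals $1$ outside a small tubular neighbourhood contained in $Y$. Put $t=-\log\varrho$. For $b=\pm\beta$ define
$$Q_b=\varrho^{1/2+b}\,P\,\varrho^{1/2-b}.$$
The exponents are constant near each component of $Z$. The model of $Q_b$ near $Z$ is
$$Q_b^0=r^{1/2+b}P_0\,r^{1/2-b}=c(\nu)(\vartheta-G-rT),\qquad\vartheta=r\partial_r+\tfrac12,\quad G=B+b .$$
Its adjoint has the same form, with $G$ replaced by $-\gamma G\gamma$. By (1.3), $|G|\ge s$.

The operator $\vartheta$ is skew-symmetric and commutes with $G$. For any smooth positive function $a(r)$ and any $v\in C_c^\infty(U_\rho)$, (2.2) therefore gives
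$$\begin{aligned}\|(\vartheta-G-aT)v\|^2&=\|(\vartheta-aT)v\|^2+\|Gv\|^2+\langle aRv,v\rangle\\&\ge\int(1-Ca)\,|Gv|^2 .\end{aligned}\tag{3.5}$$

**Lemma 3.** *Let $Q$ be $Q_b$ or $Q_b^\dagger$. For small $\rho$ and $v\in C_c^\infty(U_\rho)$,*
$$\int(1+Cr^\delta)|Qv|^2\ge\int(s^2-Cr^\delta)|v|^2 .$$
*The constants $\rho$ and $C$ depend only on the model, on $b$, and on the constants in (2.4). In particular, $Q_b$ is coercive.*

*Proof.* Let $Q^0$ be the model of $Q$. We have $|(Q-Q^0)v|\le Cr^{1+\delta}[v]$ and $|Qv|\le Cr[v]$. Hence
$$|Q^0v|^2\le|Qv|^2+Cr^{2+\delta}[v]^2 .$$
By (2.5) with exponent $1+\delta/2$,
$$\|r^{1+\delta/2}[v]\|\le C\big(\|r^{\delta/2}Qv\|+\|r^{\delta/2}v\|+\rho^\delta\|r^{1+\delta/2}[v]\|\big).$$
The last term can be absorbed for small $\rho$. Thus
$$\|Q^0v\|^2\le\int(1+Cr^\delta)|Qv|^2+C\int r^\delta|v|^2 .$$
On the other hand, (3.5) with $a=r$ gives $\|Q^0v\|^2\ge\int(1-Cr)s^2|v|^2$. This proves the inequality. Coercivity follows, since $Q_b=P$ away from $Z$. ∎

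The next lemma is an Agmon estimate. The use of such estimates at the critical constant follows the idea of [NN, NNO].

**Lemma 4.** *Let $Q$ be as in Lemma 3. If $Qv=0$ and $r^sv\in L^2$ near $Z$, then $r^{-s}v/\log r\in L^2$ near $Z$.*

*Proof.* Work near one component of $Z$. By ellipticity, $v$ is smooth. Let $w(t)$ be a Lipschitz function with compact support in $\{t\ge t_0\}$, where $t_0$ is large. Since $|dr|=1$, we have $|Q(wv)|=|\dot w||v|$. Lemma 3 gives
$$\int\Lambda(w)|v|^2\le0,\qquad\Lambda(w)=(s^2-Ce^{-\delta t})w^2-(1+Ce^{-\delta t})\dot w^2 .\tag{3.6}$$
Because $e^{-st}v\in L^2$, cutoffs and dominated convergence extend (3.6) to every Lipschitz $w$ that vanishes for $t\le t_0$ and satisfies $|w|+|\dot w|=O(e^{-st})$.

Put $w_+=e^{st}t^{-1/2}$ and $w_-=e^{-st-1/t}$. Their logarithmic derivatives are $s-\frac1{2t}$ and $-(s-t^{-2})$. After increasing $t_0$, we have for $t\ge t_0$
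$$\Lambda(w_+)\ge\frac s{2t}w_+^2,\qquad\Lambda(w_-)\ge0 .$$

Let $\chi(t)$ be a cutoff that vanishes for $t\le t_0$ and equals $1$ for $t\ge t_0+1$. Apply (3.6) to $w=\chi\min(w_+,kw_-)$. For large $k$, the contribution of $[t_0,t_0+1]$ is independent of $k$. Hence
$$\int_{\{t\ge t_0+1,\ w_+\le kw_-\}}t^{-2}e^{2st}|v|^2\le C'$$
with $C'$ independent of $k$. Let $k\to\infty$. ∎

**Proposition 5.** *Writing $\ker Q_\beta$ and $\ker Q_\beta^\dagger$ for the $L^2$-kernels, we have*
$$\ker P_{\max}=\varrho^s\ker Q_\beta,\qquad\ker P^\dagger_{\min}=\varrho^{1-s}\ker Q_\beta^\dagger .$$

*Proof.* Note that $Q_\beta=\varrho^{1-s}P\varrho^s$ and $Q_\beta^\dagger=\varrho^sP^\dagger\varrho^{1-s}$.

Clearly $\varrho^s\ker Q_\beta\subset\ker P_{\max}$. Conversely, if $u\in\ker P_{\max}$, then Lemma 4 applies to $v=\varrho^{-s}u$ and shows that $v\in L^2$.

If $u\in\ker P^\dagger_{\min}$, then $\varrho^{s-1}u\in L^2$ by (3.4), so $u\in\varrho^{1-s}\ker Q_\beta^\dagger$.

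Conversely, let $u=\varrho^{1-s}v$ with $v\in\ker Q_\beta^\dagger$. By Lemma 4, $u/(r\log r)\in L^2$ near $Z$. Choose cutoffs $\chi_k(t)$ that equal $1$ for $t\le k$ and $0$ for $t\ge2k$, with $|\dot\chi_k|\le2/k$. Then $|d\chi_k|\le4/(r|\log r|)$, so $\chi_ku\to u$ in the graph norm of $P^\dagger$. Each $\chi_ku$ vanishes near $Z$, and so lies in the minimal domain because $X$ is complete. Hence $u\in\ker P^\dagger_{\min}$. ∎

## 4. Failure of the gap: proof of Theorem A(1)

Let $z_0$ lie in a component of $Z$ of dimension $d\ge1$. Suppose $B_{z_0}\phi_0=\lambda\phi_0$ with $\phi_0\neq0$ and $|\lambda|<\frac12$. Extend $\phi_0$ to a smooth section $\phi$ over $\Sigma$.

Take normal coordinates $y=(y_1,\dots,y_d)$ on $Z$ centred at $z_0$, and set $\kappa=i[T,y_1]$. This is $i$ times Clifford multiplication by $dy_1$ on $\Sigma$. It is a Hermitian endomorphism that anticommutes with $B$, and $\kappa^2=1+O(|y|)$.

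Using modified Bessel functions, define for $\xi>0$
$$p(\xi)=\sqrt\xi\,K_{\lambda-1/2}(\xi),\qquad q(\xi)=-\sqrt\xi\,K_{\lambda+1/2}(\xi).$$
The Bessel recurrences give
$$p'-\lambda p/\xi=q,\qquad q'+\lambda q/\xi=p.\tag{4.1}$$
The function $m=|p|+|q|$ is $O(\xi^{-|\lambda|})$ at $0$ and decays exponentially at infinity.

If $\lambda\ne0$, then $\phi_0\perp\kappa\phi_0$, so $p\phi_0+q\kappa\phi_0\not\equiv0$. If $\lambda=0$, the same conclusion holds after replacing $y_1$ by $-y_1$ if necessary.

Choose $0\ne\eta\in C_c^\infty(\{|y|<1\})$. Choose a cutoff $\chi(r)$ that equals $1$ near $0$ and is supported in $r<\rho/2$. For small $h>0$ put
$$f_h=h^{-1/2-d/4}\,\chi(r)\,\eta(y/\sqrt h)\,e^{iy_1/h}\big(p(r/h)\phi+q(r/h)\kappa\phi\big).$$
As $h\to0$, the norm $\|f_h\|$ tends to a positive limit, while $f_h\rightharpoonup0$ weakly.

Let $m_h=h^{-1/2-d/4}\,\mathbf 1_{\{|y|\le\sqrt h\}}\,m(r/h)$. By scaling,
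$$\|r^\ell m_h\|\le Ch^\ell\qquad\text{for }\ell>|\lambda|-\tfrac12 .\tag{4.2}$$
We have $e^{-iy_1/h}Te^{iy_1/h}=T+\kappa/h$. The sections $B\phi-\lambda\phi$, $B\kappa\phi+\lambda\kappa\phi$ and $\kappa^2\phi-\phi$ are all $O(|y|)$. By (4.1), the leading terms of $P_0f_h$ cancel, leaving
$$|P_0f_h|\le C\big(h^{1/2}r^{-1}+h^{-1/2}\big)m_h .$$

Fix $0<a<\min(\delta,\frac12-|\lambda|)$. For $u\in C_c^\infty(M)$, write
$$\langle P^\dagger u,f_h\rangle=\langle u,P_0f_h\rangle+\langle(P^\dagger-P_0^\dagger)u,f_h\rangle .$$
By (2.4), (3.4) and (4.2),
$$\begin{aligned}|\langle P^\dagger u,f_h\rangle|&\le C\|r^a[u]\|_{L^2(U_{\rho/2})}\big(\|r^{1-a}P_0f_h\|+\|r^{\delta-a}f_h\|\big)\\&\le C\big(h^{1/2-a}+h^{\delta-a}\big)\big(\|u\|+\|P^\dagger u\|\big).\end{aligned}$$
This inequality extends to $u\in\operatorname{dom}P^\dagger_{\min}$.

By (3.3), every element of $(\ker P_{\max})^\perp$ has the form $P^\dagger_{\min}u$ with $\|u\|\le C\|P^\dagger u\|$. So the projection of $f_h$ onto $(\ker P_{\max})^\perp$ tends to zero in norm. If $\ker P_{\max}$ were finite-dimensional, the projection of $f_h$ onto it would also tend to zero, because $f_h\rightharpoonup0$. This contradicts $\lim\|f_h\|>0$.

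Replacing $\Psi$ by $-\Psi$ shows that $\ker P^\dagger_{\max}\cong\operatorname{coker}P_{\min}$ is also infinite-dimensional. ∎

## 5. Operators for complete metrics

**Lemma 6.** *For $\tau\in[0,1]$, let $L_\tau$ be a twisted Dirac operator of a complete metric on $M$, plus a smooth endomorphism. Suppose all the data depend continuously on $\tau$ in $C^\infty_{\rm loc}$. Suppose the $L_\tau$ are coercive, with $K$ and $c_1$ independent of $\tau$. Then $(L_\tau)_{\min}=(L_\tau)_{\max}$ is Fredholm, and its index is independent of $\tau$.*

*Proof.* By completeness, the odd operator
$$\mathcal L_\tau=\begin{pmatrix}0&L_\tau^\dagger\\L_\tau&0\end{pmatrix}$$
is essentially self-adjoint on $C_c^\infty$ [Ch]. It satisfies (3.1) uniformly in $\tau$. By interior estimates and Rellich's lemma, there is $\mu>0$ with the following property:

$(*)$ No sequence of unit vectors $u_k$ with $\|\mathcal L_{\tau_k}u_k\|\le\mu$ converges weakly to zero.

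In particular, the spectral projection $\Pi_\tau$ of $\mathcal L_\tau$ for $[-\mu,\mu]$ has finite rank. Thus $L_\tau$ is Fredholm, and its index is the supertrace of $\Pi_\tau$.

Fix $\tau$, and decrease $\mu$ so that $\pm\mu\notin\operatorname{spec}\mathcal L_\tau$. Let $\tau_k\to\tau$. Convergence on the common core $C_c^\infty$ implies strong resolvent convergence. Hence $\Pi_{\tau_k}\to\Pi_\tau$ strongly [RS, Theorems VIII.24 and VIII.25]. So for large $k$, the even and odd ranks of $\Pi_{\tau_k}$ are at least those of $\Pi_\tau$.

Suppose one of these inequalities is strict for infinitely many $k$. Choose unit vectors $u_k\in\operatorname{ran}\Pi_{\tau_k}\cap\ker\Pi_\tau$. For every $w$,
$$\langle u_k,w\rangle=\langle u_k,(\Pi_{\tau_k}-\Pi_\tau)w\rangle\to0 .$$
This contradicts $(*)$. Hence the index is locally constant. ∎

The next lemma is the standard relation between index and spectral flow on a cylindrical end [APS, LM]. We include the proof because the other ends of $M$ are arbitrary.

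**Lemma 7.** *Fix a metric on $M$ that equals $g$ outside a tubular neighbourhood of $Z$ and equals $dt^2+g_F+\varepsilon^{-2}g_Z$ near $Z$. Let $L_\tau$ be a twisted Dirac operator of this metric plus an endomorphism depending affinely on $\tau$. Suppose $L_\tau=P$ outside the neighbourhood, and $L_\tau=-c(\nu)(\partial_t+H_\tau)$ near $Z$, with $H_\tau$ self-adjoint and independent of $t$. If $H_0$ and $H_1$ are invertible, then*
$$\operatorname{ind}L_1-\operatorname{ind}L_0=\operatorname{sf}(H_0,H_1).$$

*Proof.* For $\mu\notin\operatorname{spec}H_\tau$, the operator $e^{\mu t}L_\tau e^{-\mu t}$ is coercive, because
$$\|(\pm\partial_t+H_\tau-\mu)v\|^2=\|\partial_tv\|^2+\|(H_\tau-\mu)v\|^2 .$$
By Lemma 6, its index $\iota(\tau,\mu)$ is locally constant on the set of such pairs $(\tau,\mu)$. It is the index of $L_\tau$ on its maximal domain in $e^{-\mu t}L^2$.

Let $\mu<\mu'$ lie outside $\operatorname{spec}H_\tau$, and set
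$$\mathcal X=\{u\in e^{-\mu t}L^2:L_\tau u\in e^{-\mu't}L^2\}.$$
The map $L_\tau:\mathcal X\to e^{-\mu't}L^2$ has index $\iota(\tau,\mu)$. Its kernel is the kernel in $e^{-\mu t}L^2$. Its cokernel is isomorphic to the cokernel in $e^{-\mu t}L^2$, because $e^{-\mu't}L^2$ is dense there and the range is closed of finite codimension.

Expand in eigenfunctions of $H_\tau$ on the cylinder. This shows that $\mathcal X$ is the direct sum of the maximal domain in $e^{-\mu't}L^2$ and the span of the cut-off solutions $e^{-\lambda t}\phi_\lambda$, where $H_\tau\phi_\lambda=\lambda\phi_\lambda$ and $\mu<\lambda<\mu'$. Thus, counting multiplicity,
$$\iota(\tau,\mu)-\iota(\tau,\mu')=\#\big(\operatorname{spec}H_\tau\cap(\mu,\mu')\big).$$
Subdivide $[0,1]$ into intervals on each of which some level $\mu$ avoids the spectrum. Summing the jumps gives $\iota(1,0)-\iota(0,0)=\operatorname{sf}(H_0,H_1)$, by the definition of spectral flow. ∎

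We use the following special case of the Callias theorem [An, Theorem 1.5].

**Callias theorem.** *Let $D$ be a twisted Dirac operator on a complete odd-dimensional spin manifold. Let $\Psi'$ be a Hermitian endomorphism of the twisting bundle that is a parallel involution outside the interior of a compact smooth domain $Y'$. Let $V'_+$ be its positive eigenbundle. Then*
$$\operatorname{ind}(D+i\Psi')=-\int_{\partial Y'}\hat A(\partial Y')\operatorname{ch}(V'_+).$$

By (1.2), the right side is the index of the twisted boundary operator graded by $\gamma$. The sign can be checked on $i(\partial_x+\tanh x)$ over $\mathbb R$, which has index $1$.

**Lemma 8.** *In the setting of Lemma 7, suppose $L_0=D+i\Psi_0$, where $\Psi_0$ is Hermitian and equals $-1$ near $Z$. Then*
$$\operatorname{ind}L_0=-\int_{\partial Y}\hat A(\partial Y)\operatorname{ch}(V_+).$$

*Proof.* The involution $\Theta=\operatorname{sgn}\Psi$ is smooth on a neighbourhood of $X\setminus\operatorname{int}Y$. We make two deformations there, cutting them off in a compact collar inside $Y$.

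First, the connection $\Theta\circ\nabla\circ\Theta$ also satisfies (H2), by conjugation with $\Theta$. The expression in (H2) is affine in the connection. So we can deform $\nabla$ linearly to $\frac12(\nabla+\Theta\circ\nabla\circ\Theta)$ while preserving (H2). For the new connection, $\Theta$ is parallel.

Second, put $\Psi_\tau=(1-\tau)\Psi+\tau\Theta$. The operator $\Theta D$ is now symmetric outside $Y$. For $u$ supported outside a fixed large compact subset of $X$, it follows that
$$\big|\operatorname{Im}\langle(D\pm i\Psi_\tau)u,\Theta u\rangle\big|=\langle|\Psi_\tau|u,u\rangle\ge\min(1,\sqrt{c_0})\|u\|^2 .$$

Both deformations are uniformly coercive, so by Lemma 6 they preserve the index. Now apply the Callias theorem with $Y'=Y\setminus\{r<\rho\}$ and $\rho$ small. On the inner boundary the positive eigenbundle is zero. ∎

## 6. Proof of Theorem A(2)

By conformal covariance, $\varrho^{1/2}D_A\varrho^{1/2}$ is unitarily equivalent to the twisted Dirac operator of the complete metric $\varrho^{-2}g$ on $M$. Moreover,
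$$Q_b=\varrho^{1/2}D_A\varrho^{1/2}+i\varrho\Psi-b\,c(d\varrho).\tag{6.1}$$
By Lemmas 3 and 6, the operators $Q_{\pm\beta}$ are Fredholm.

By (3.3), $P_{\max}$ has closed range, with cokernel $\ker P^\dagger_{\min}$. Proposition 5 now shows that $P_{\max}$ is Fredholm, with the same index as $Q_\beta$. Applying this to $-\Psi$ and taking adjoints, we find that $P_{\min}$ is Fredholm too, and
$$\operatorname{ind}P_{\max}=\operatorname{ind}Q_\beta,\qquad\operatorname{ind}P_{\min}=\operatorname{ind}Q_{-\beta}.\tag{6.2}$$
We compute $\operatorname{ind}Q_b$ for $b=\pm\beta$.

*Step 1: reduction to the model.* Using a cutoff near $Z$, deform $(g,A,\Psi)$ linearly to data that equal $(g_0,A_0,\psi/r)$ near $Z$. Keep $\varrho$ fixed. Estimate (2.4) holds uniformly along this path. By Lemmas 3 and 6, $\operatorname{ind}Q_b$ does not change.

*Step 2: making the end cylindrical.* Near $Z$ we now have $\varrho^{-2}g=dt^2+g_F+r^{-2}g_Z$. Fix a small $\varepsilon>0$. Choose a cutoff $0\le\chi(r)\le1$ that equals $1$ near $0$ and is supported in $r<\varepsilon$. On $U_\varepsilon$, replace the metric by
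$$dt^2+g_F+a_\tau^{-2}g_Z,\qquad a_\tau=r+\tau\chi(r)(\varepsilon-r)\in(0,\varepsilon].$$
These metrics are complete. Keep the two zeroth-order terms of (6.1). By the hypersurface formula, the resulting operator on $U_\varepsilon$ is
$$c(\nu)\big(\vartheta-G-a_\tau T-a_\tau^2\Omega\big).$$
By (3.5), this family is uniformly coercive when $\varepsilon$ is small. By Lemma 6, its index is constant.

Under the unitary identification of $L^2(dr)$ with $L^2(dt)$, the operator $\vartheta$ becomes $-\partial_t$. So the final operator $L_1$ is given near $Z$ by
$$L_1=-c(\nu)\big(\partial_t+D^\Sigma_\varepsilon+\gamma\psi+b\big).$$

*Step 3: comparison with a negative potential.* With the same metric and connection, let $L_0=D+i\Psi_0$. Here $\Psi_0=-1$ near $Z$, and $\Psi_0=\Psi$ outside the tubular neighbourhood. Near $Z$,
$$L_0=-c(\nu)\big(\partial_t+D^\Sigma_\varepsilon-\gamma\big).$$
Lemmas 7 and 8 give
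$$\operatorname{ind}Q_b=-\int_{\partial Y}\hat A(\partial Y)\operatorname{ch}(V_+)+\operatorname{sf}\big(D_\varepsilon^\Sigma-\gamma,\ D_\varepsilon^\Sigma+\gamma\psi+b\big).$$
Together with (6.2), this proves (1.4).

Finally,
$$\dim\frac{\operatorname{dom}P_{\max}}{\operatorname{dom}P_{\min}}=\operatorname{ind}P_{\max}-\operatorname{ind}P_{\min}=\sum_{z\text{ isolated}}\operatorname{sf}(B_z-\beta,\ B_z+\beta).$$
The right side counts the eigenvalues of the $B_z$ in $(-\beta,\beta)$. By (1.3), these are exactly the eigenvalues in $(-\frac12,\frac12)$. ∎

## 7. Evaluation of the local term

### Proof of Theorem B

Take $\beta=0$, and put
$$\sigma(A_0,\psi)=\operatorname{sf}\big(D_\varepsilon^\Sigma-\gamma,\ D_\varepsilon^\Sigma+\gamma\psi\big),\qquad\varepsilon\text{ small}.$$
By (2.3) and homotopy invariance of spectral flow, $\sigma$ is constant along any path of data $(A_0,\psi)$ for which $B$ stays invertible on every fibre. We use the identity
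$$B^2=D_F^2+\psi^2-\gamma[D_F,\psi].\tag{7.1}$$

The horizontal part of $A_0$ does not enter $B$. So we may assume that $A_0$ preserves $E'\oplus E''$, and treat the two summands separately.

On $E''$, deform $\psi$ linearly to $-1$. By (7.1), $B^2\ge D_F^2>0$ along the path. Hence $E''$ contributes zero.

On $E'$, the hypothesis makes $\psi$ invertible. Put $\theta=\operatorname{sgn}\psi$. As in Lemma 8, deform the connection linearly to $\frac12(\nabla+\theta\circ\nabla\circ\theta)$. The pointwise inequality is preserved, so $B$ stays invertible by (7.1). Now $\theta$ is parallel.

Next deform $\psi$ linearly to $\theta$. Since $\gamma\theta D_F$ is skew-symmetric, along this path we have
$$\operatorname{Re}\langle Bv,\gamma\theta v\rangle=\langle|\psi|v,v\rangle>0\qquad\text{for }v\ne0 .$$
So $B$ again stays invertible.

It remains to compute $\operatorname{sf}(D_\varepsilon^\Sigma-\gamma,\,D_\varepsilon^\Sigma+\gamma)$ on the parallel subbundle $E_+$. Since $(D_\varepsilon^\Sigma+\tau\gamma)^2=(D_\varepsilon^\Sigma)^2+\tau^2$, crossings occur only on $\ker D_\varepsilon^\Sigma$. There the operator is $\tau\gamma$. Thus $\sigma$ is the trace of $\gamma$ on this kernel, which equals $-\int_\Sigma\hat A(\Sigma)\operatorname{ch}(E_+)$ by (1.2). ∎

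### Proof of Corollary C

On the unit sphere $S^2$, the Dirac operator twisted by $\mathcal O(k)$ satisfies
$$D^2=\nabla^*\nabla+\tfrac12-\tfrac k2\omega,$$
where $\omega$ is the chirality. Every nonzero eigenvalue of $D^2$ occurs in both chiralities, and is therefore at least $\frac12(1+|k|)\ge\frac12$. The kernel lies in chirality $\operatorname{sgn}k$, and has dimension $|k|$ by the index theorem.

The fibre curvature of $A_0$ has constant eigenvalues. As part of the hypothesis, $E=\bigoplus E_k$ is a direct sum of bundles with connection along the fibres. On each fibre, $E_k$ is then a sum of copies of $\mathcal O(k)$. Since $\psi$ is fibrewise parallel, it commutes with the fibre curvature and so preserves each $E_k$. By (7.1), $B^2=D_F^2+\psi^2$, and the two terms commute. The gap criterion follows.

Apply Theorem B with $E''=E_0$ and $E'=\bigoplus_{k\ne0}E_k$. It remains to integrate over the fibres.

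Let $T^v$ be the vertical tangent bundle, viewed as a complex line bundle, so that $c_1(T^v)=2x$. Then
$$\pi_*1=0,\qquad\pi_*x=1,\qquad4x^2=\pi^*p_1(N),\qquad\hat A(\Sigma)=\frac x{\sinh x}\,\pi^*\hat A(Z).$$

The bundle $(E_k^+)^{\otimes2}\otimes(T^v)^{-k}$ is flat along the simply connected fibres, so it is a pullback from $Z$. Its Chern character is $(e^{-kx}\operatorname{ch}E_k^+)^2$. Where $E_k^+\ne0$, taking the power-series square root shows that $e^{-kx}\operatorname{ch}E_k^+$ is a pullback $\pi^*w_k$. The class $w_k$ is unique because $\pi_*(x\,\pi^*w)=w$.

Only odd powers of $x$ survive fibre integration. Hence
$$\pi_*\Big(\frac{x\,e^{kx}}{\sinh x}\Big)=\pi_*\Big(x\,\frac{\sinh kx}{\sinh x}\Big)=\frac{\sinh kx}{\sinh x}\bigg|_{x^2=p_1(N)/4}.$$
This gives (1.5). ∎

### Proof of Corollary D

Choose $\beta$ close to $\frac12$. Consider one summand $\mathcal O(k)$, with residue $\mu$. The path in (1.4) is
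$$D_F+\big(\tau\mu-(1-\tau)\big)\gamma+\tau\beta,\qquad0\le\tau\le1.$$

On $(\ker D_F)^\perp$, the sum of the first two terms has absolute value at least $1/\sqrt2>\beta$. So there are no crossings there.

On $\ker D_F$, which has dimension $|k|$, we have $\gamma=-\operatorname{sgn}k$. The eigenvalue moves from $\operatorname{sgn}k$ to $\beta-\mu\operatorname{sgn}k$.

- If $k>0$, it crosses zero downwards exactly when $\mu\ge\frac12$.
- If $k<0$, it crosses zero upwards exactly when $\mu>-\frac12$.

In either case the crossing contributes $-k$. ∎

### Examples

**The normal bundle contributes.** Let $Z$ be a closed connected oriented Riemannian 4-manifold. Let $X$ be the total space of $\Lambda^2_+T^*Z$ with the connection metric, which is a complete spin 7-manifold. Let $V$ be the pullback of $T^v$, and let $\Psi=1/r-1$. This is a Dirac singularity of weight $2$ along the zero section, with $V_+=0$ and with the class $w_k$ of Corollary C equal to $1$ for $k=2$. Since $\int_Zp_1(\Lambda_+^2)=2\chi(Z)+3\operatorname{sign}(Z)$, formula (1.5) gives
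$$\operatorname{ind}P=-\tfrac12\big(\chi(Z)+\operatorname{sign}(Z)\big).$$

**Knot singularities.** Let $Z$ have codimension two. Let $E$ be a line bundle with holonomy $e^{2\pi i\alpha}$ around the normal circles, where $0\le\alpha<1$, and let $\psi=\mu$ be constant. The lowest eigenvalue of $B^2$ is $(\alpha-\frac12)^2+\mu^2$. So $P_{\max}$ is Fredholm if and only if
$$\mu^2\ge\alpha(1-\alpha).$$

**Theorem B needs a hypothesis beyond invertibility of $\psi$.** At a point in dimension three, let $E=\mathbb C^2$ have the trivial connection. Let $\psi(v)=\frac12\sum v_j\sigma_j$ for $v\in S^2$, where the $\sigma_j$ are the Pauli matrices. Since $|D_F|\ge1$, the gap holds for $\tau\psi$ for all $\tau\in[0,1]$. The local term therefore equals its value at $\psi=0$, which is zero. Yet the positive eigenbundle of $\psi$ has degree $\pm1$.

## References

[AG1] P. Albin, J. Gell-Redman, *The index of Dirac operators on incomplete edge spaces*, SIGMA 12 (2016), 089.

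[AG2] P. Albin, J. Gell-Redman, *The index formula for families of Dirac type operators on pseudomanifolds*, arXiv:1712.08513.

[An] N. Anghel, *On the index of Callias-type operators*, Geom. Funct. Anal. 3 (1993).

[APS] M. Atiyah, V. Patodi, I. Singer, *Spectral asymmetry and Riemannian geometry III*, Math. Proc. Cambridge Philos. Soc. 79 (1976).

[BC] J.-M. Bismut, J. Cheeger, *η-invariants and their adiabatic limits*, J. Amer. Math. Soc. 2 (1989).

[BG] J.-P. Bourguignon, P. Gauduchon, *Spineurs, opérateurs de Dirac et variations de métriques*, Comm. Math. Phys. 144 (1992).

[BGM] C. Bär, P. Gauduchon, A. Moroianu, *Generalized cylinders in semi-Riemannian and spin geometry*, Math. Z. 249 (2005).

[BS] J. Brüning, R. Seeley, *An index theorem for first order regular singular operators*, Amer. J. Math. 110 (1988).

[Bu] U. Bunke, *A K-theoretic relative index theorem and Callias-type Dirac operators*, Math. Ann. 303 (1995).

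[Ca] C. Callias, *Axial anomalies and index theorems on open spaces*, Comm. Math. Phys. 62 (1978).

[Ch] P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973).

[Fo] L. Foscolo, *Deformation theory of periodic monopoles (with singularities)*, arXiv:1411.6946.

[LM] R. Lockhart, R. McOwen, *Elliptic differential operators on noncompact manifolds*, Ann. Scuola Norm. Sup. Pisa 12 (1985).

[MRV] G. Moore, A. Royston, D. Van den Bleeken, *Parameter counting for singular monopoles on $\mathbb R^3$*, arXiv:1404.5616.

[NN] G. Nenciu, I. Nenciu, *On confining potentials and essential self-adjointness for Schrödinger operators on bounded domains in $\mathbb R^n$*, arXiv:0811.2982.

[NNO] G. Nenciu, I. Nenciu, R. Obermeyer, *Essential self-adjointness of symmetric first-order differential systems and confinement of Dirac particles on bounded domains in $\mathbb R^d$*, arXiv:2010.09816.

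[Pa] M. Pauly, *Monopole moduli spaces for compact 3-manifolds*, Math. Ann. 311 (1998).

[Rå] J. Råde, *Callias' index theorem, elliptic boundary conditions, and cutting and gluing*, Comm. Math. Phys. 161 (1994).

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press.

[vdD] K. van den Dungen, *Generalised Dirac–Schrödinger operators and the Callias Theorem*, arXiv:2312.17600.

[Y] M. Yoshino, *An $L^2$-index formula of monopoles with Dirac-type singularities*, arXiv:1808.06227.
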